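\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pd}{pd}
\newcommand{\Vm}{V_{\mathrm m}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}

\begin{document}
\title{Localization of injective modules over Pr\"ufer domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the Pr\"ufer domains $R$ such that $T\otimes_RE$ is injective for every injective module $E$ and every overring $T$. The same conditions characterize the preservation of injectivity by all rings of fractions when $R$ is B\'ezout, one-dimensional, or of global dimension at most two. For countable domains they reduce to one chain condition on the spectrum. We also give an arithmetic criterion for a single multiplicative subset of an arbitrary Pr\"ufer domain.
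\end{abstract}
\maketitle

Localization preserves injectivity over noetherian rings. Dade showed that this can fail over a coherent domain, and he gave a sufficient condition involving a countability hypothesis \cite[Theorems 25 and 15]{Dade}. Couchot treated valuation rings in \cite[Theorem 3]{C1}. For valuation domains his theorem says that all localizations of injective modules are injective. He extended this to h-local Pr\"ufer domains \cite[Corollary 8]{C1} and then to Pr\"ufer domains of finite character \cite[Theorem 10]{C2}. At the end of \cite{C2} he asked which Pr\"ufer domains have this property. Not all of them do.

\begin{example}
The Kronecker function ring of $\mathbb Q[x,y]$, formed with all valuation overrings, is a countable two-dimensional B\'ezout domain. The monomial valuations with $v_n(x)=1$ and $v_n(y)=n\geq1$ give infinitely many incomparable non-maximal primes containing $x$. By Proposition~\ref{P:A} below, some injective module has a non-injective localization.
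\end{example}

Let $R$ be a Pr\"ufer domain which is not a field. Unless otherwise stated, $\Spec R$ carries the \textbf{constructible topology}, generated by the sets $V(I)$, for $I$ finitely generated, and their complements. It is compact and Hausdorff. We write $\Vm(I)=V(I)\cap\Max R$, and $\partial X=\overline X\setminus X$ for $X$ open. Let $U$ be the interior of $\Max R$. Each $P\in U$ is minimal over a nonzero finitely generated ideal, so there is a greatest prime $P^-\subsetneq P$. For $a\neq0$ put
\[\cF_a=\{\Vm(Q)\mid Q\text{ is a non-maximal prime containing }a\}.\]
We consider four conditions.
\begin{itemize}
\item[(A)] No $\cF_a$ contains an infinite strictly increasing sequence or infinitely many pairwise disjoint sets.
\item[(B)] If $(I_i)$ is a family of finitely generated ideals with nonzero intersection, then $\overline{\Max R}\cap\bigcup_iV(I_i)$ is paracompact.
\item[(C)] Each $\cF_a$ is countable.
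\item[(D)] Let $X\subseteq U$ be open and $A=\bigcap_{Q\in\partial X}R_Q$. If an ideal $J$ has a finitely generated subideal $L\ne0$ with $JR_{P^-}=LR_{P^-}$ for all $P\in X$, then $\pd_AJA\leq1$.
\end{itemize}
An empty intersection of overrings means the quotient field.

\begin{theorem}\label{T:main}
For a Pr\"ufer domain $R$ the following are equivalent:
\begin{enumerate}
\item $T\otimes_RE$ is injective for every overring $T$ and every injective module $E$;
\item $S^{-1}E$ is injective for every multiplicative subset $S$ and every injective module $E$, and {\rm(B)} holds;
\item {\rm(A)}, {\rm(B)}, {\rm(C)} and {\rm(D)} hold.
\end{enumerate}
Moreover, {\rm(B)} can be omitted from $(2)$ in each of the following cases:
\begin{itemize}
\item[(i)] for all $a\neq0$, every finitely generated ideal of $R/aR$ has the same radical as a principal ideal;
\item[(ii)] $R$ has global dimension at most $2$.
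\end{itemize}
In case {\rm(ii)} the three assertions are equivalent to {\rm(A)} alone.
\end{theorem}

Case (i) includes the Pr\"ufer domains which are B\'ezout, one-dimensional, of finite character, or have torsion class group. Case (ii) includes all countable ones. For these classes the theorem answers Couchot's question exactly as it was asked. We do not know whether (B) can always be omitted from (2). For multiplicative subsets of the remaining domains, our only necessary and sufficient condition is the less explicit Proposition~\ref{P:single}.

Proposition~\ref{P:count} is in the spirit of Dade's sufficient condition, and the use of flatness in Step 1 of the proof of the theorem is suggested by \cite{C1}. The methods of stationary sets and of tight submodules come from \cite{EM} and \cite[Chapter VI]{FS}. A link between projective ideals and paracompactness already appears in \cite{FR}.

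\bigskip
We say that a relation between ideals holds \textbf{at} a prime $P$ if it holds after extension to $R_P$. It holds \textbf{on} a set if it holds at each point of that set, and \textbf{near} $P$ if it holds on a neighbourhood of $P$. We abbreviate ``finitely generated'' to f.g. An ideal is \textbf{f.g.\ near} $P$ if it equals a f.g.\ subideal near $P$.

The following standard facts are used freely. The lattice of ideals is distributive, f.g.\ ideals have f.g.\ intersections and quotients, and incomparable primes are comaximal. The set where an inclusion between two f.g.\ ideals holds is clopen and Zariski open. The sets $V(I)$, with $I\subseteq P$ f.g., form a neighbourhood basis at a maximal ideal $P$. A nonempty closed chain of primes has a greatest element. If $Q\subseteq P$ and $J$ is not principal at $Q$, then
\begin{equation}\label{nonprinc}
JR_P=JR_Q=QJR_P,
\end{equation}
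and $J$ is countably generated at $P$ if and only if it is so at $Q$. Finally, a locally compact subspace of $\Spec R$ is paracompact if and only if it has a partition into compact relatively open sets. We call the members of such a partition \textbf{pieces}. A compact subset meets only finitely many pieces.

A \textbf{system} is a multiplicatively closed set $\cS$ of nonzero f.g.\ ideals. The overrings of $R$ are the rings $T=\bigcup_{I\in\cS}I^{-1}$. The set $W=\bigcup_{I\in\cS}V(I)$ is open and upward closed, and every such set not containing $0$ arises from a system. Let $P_W$ be the greatest prime contained in $P$ and not belonging to $W$. Then $TR_P=R_{P_W}$, so compactness gives:
\begin{itemize}
\item[$(*)$] if $K$ is compact, $C$ is f.g.\ and $C\subseteq B$ at $P_W$ for all $P\in K$, then $IC\subseteq B$ on $K$ for some $I\in\cS$.
\end{itemize}
For $E$ injective put $E[I]=\{x\in E\mid Ix=0\}$ and $N=\bigcup_{I\in\cS}E[I]$. This submodule depends only on $W$. We have $T\otimes_RE=E/N$ and $\Ext^1_R(R/J,E/N)\cong\Ext^1_R(J,N)$ for each ideal $J$. We say that $\cS$ \textbf{preserves injectivity} if $E/N$ is always injective; over $R$ or over $T$, this means the same thing. We write (M) for the assertion that all multiplicative subsets preserve injectivity.

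An ideal of a ring $\Lambda$ is \textbf{filtered} if it has a well-ordered generating family $(c_i)$ such that each $\Lambda c_i\cap\sum_{k<i}\Lambda c_k$ is f.g. Over a Pr\"ufer domain this is equivalent to having projective dimension at most one \cite[Theorem VI.6.5]{FS}. Over a Boolean ring it means that the corresponding open set is paracompact.

A \textbf{model} is an elementary submodel $\cM$ of a sufficiently large $H(\theta)$ which has as elements the objects fixed in the argument. We write $J^{\cM}$ for the ideal generated by $J\cap\cM$.

\bigskip
We begin with four lemmas which do not involve injective modules.

\begin{lemma}\label{L:A}
Assume {\rm(A)} and let $a\ne0$.
\begin{enumerate}
\item Every union of members of $\cF_a$ is a finite subunion.
\item $V(a)\setminus U$ is a finite union of closed chains $\Gamma_i=\{Q\mid a\in Q\subseteq H_i\}$, where the $H_i$ are prime.
\item If $\cF_a$ is countable, so is $\{P^-\mid P\in U,\ a\in P^-\}$. Otherwise there is an increasing sequence $(Q_\delta)_{\delta<\omega_1}$ in $V(a)$ with $\Vm(Q_\delta)$ strictly decreasing.
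\end{enumerate}
\end{lemma}
\textbf{Proof.} (1). Two members are nested or disjoint. So a subfamily has finitely many maximal members, and each member lies in one of them.

(2). The set $\Theta$ of non-maximal primes containing $a$ has no infinite antichain. Hence above each member there is $Q\in\Theta$ such that $\Theta\cap V(Q)$ is a chain. Take a maximal antichain $Q_1,\dots,Q_k$ of such primes. The members of $\Theta$ comparable with $Q_i$ form a chain, and these chains cover $\Theta$. Let $H_i$ be their unions. No prime contained in $H_i$ belongs to $U$. If $P\in\Vm(a)$ differs from all $H_i$, choose $b\in P\setminus\bigcup H_i$. Then $P\in V(a,b)\subseteq\Max R$.

(3). If $P^-\subsetneq P'^-$ then $P\in\Vm(P^-)\setminus\Vm(P'^-)$. So $\Vm(P^-)$ determines $P^-$. For the second assertion, the members of $\cF_a$ arising from one chain $\Gamma_i$ are well ordered by reverse inclusion. \qed

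\begin{lemma}\label{L:B}
Assume {\rm(B)} and let $x\in U$.
\begin{enumerate}
\item For $a\neq0$, all open subsets of $U\cap V(a)$ are paracompact.
\item If $Y$ is open and $x\in\partial Y$, there are disjoint nonempty compact open sets $O_n\subseteq Y$ converging to $x$: each neighbourhood of $x$ contains almost all of them.
\item Let $J$ be an ideal, $\cM$ a model and $L\in\cM$ a nonzero f.g.\ subideal of $J$. If $L=J^\cM\neq J$ at $x$, then $J^\cM=L$ near $x$.
\end{enumerate}
\end{lemma}
\textbf{Proof.} (1). Such a subset is a union of sets $V(I)$ with $I$ f.g.\ and $a\in I$.

(2). Take a compact open neighbourhood $K=V(I)\subseteq U$ of $x$. Then $Y$ meets infinitely many pieces of $K\setminus\{x\}$. Choose the $O_n$ in distinct pieces.

(3). The set $\overline{\Max R}\cap\bigcup_{c\in J}V((L:c))$ has a partition into pieces which belongs to $\cM$. Let $O$ be the piece containing $x$. Suppose that $O$ meets $V((L:c))$ for some $c\in J\cap\cM$. Only finitely many pieces do so, whence $O\in\cM$. By compactness and elementarity, $O$ is covered by sets $V((L:c'))$ with $c'\in J\cap\cM$. This is false at $x$. So $J^\cM=L$ on $O\cap U$. \qed

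\begin{lemma}\label{L:pd}
Let $J$ be an ideal and $A$ an overring with $\pd_AJA\leq1$, and let $\cM$ be a model containing $J$ and $A$. At every prime $Q$ with $A\subseteq R_Q$, the ideal $J$ is countably generated, and $J^\cM$ is principal or equal to $J$.
\end{lemma}
\textbf{Proof.} Choose in $\cM$ a generating family $(c_i)$ of $JA$ indexed by an ordinal, and a family of finite sets $F_i\subseteq i$, with $Ac_i\cap\sum_{k<i}Ac_k\subseteq\sum_{k\in F_i}Ac_k$. Call $i$ a record if $c_i\notin\sum_{k<i}R_Qc_k$. In that case this sum is contained in $R_Qc_i$, so it is principal. Hence each record but the first has an immediately preceding record, and the records have order type at most $\omega$. The corresponding $c_i$ generate $JR_Q$.

If $i\in\cM$ is not a record, then $c_i\in\sum_{k\in F_i}R_Qc_k$ and $F_i\subseteq\cM$. By induction, $J^\cM R_Q=\sum_{i\in\cM}R_Qc_i$ is generated by the records in $\cM$. These are finite in number or cofinal among all records. \qed

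\medskip
For a sequence of ideals $(C_\alpha)$ we always put $J_\alpha=\sum_{\beta<\alpha}C_\beta$.

\begin{lemma}\label{L:refl}
Let $\mathcal G$ be a set of f.g.\ ideals of a Pr\"ufer domain or of a Boolean ring. Suppose that $\mathcal G$ is closed under finite sums and that its sum is not filtered. Then there are a regular uncountable cardinal $\kappa$ and a sequence $(C_\alpha)_{\alpha<\kappa}$ in $\mathcal G$ such that $J_\alpha$ is filtered for all $\alpha<\kappa$, and $C_\alpha\cap J_\alpha$ is not f.g.\ for stationarily many $\alpha$.
\end{lemma}
\textbf{Proof.} Take a subfamily $(C_\alpha)_{\alpha<\kappa}$ of least cardinality whose sum $J$ is not filtered. By coherence $\kappa$ is uncountable. We use Shelah's singular compactness theorem for filtrations by finitely presented modules \cite[IV.3.7 and XII.1.14]{EM}. It says that a $\kappa$-presented module, with $\kappa$ singular, has such a filtration provided that the following holds for each regular uncountable $\mu<\kappa$: there is a family of filtered $<\mu$-presented submodules, closed under unions of chains of length $<\mu$, such that every subset of size $<\mu$ lies in a member. The sums of fewer than $\mu$ of the $C_\alpha$ form such a family. Hence $\kappa$ is regular.

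Suppose that, for all $\alpha$ in a club, $C\cap J_\alpha$ is f.g.\ for every f.g.\ $C\subseteq J$. Concatenate generating families which show that these $J_\alpha$ are filtered. By distributivity the result shows that $J$ is filtered, which is false. So for stationarily many $\alpha$ there is $C'_\alpha\in\mathcal G$, contained in $J$, with $C'_\alpha\cap J_\alpha$ not f.g. Replace $C_\alpha$ by $C_\alpha+C'_\alpha$ for these $\alpha$. This leaves $J_\alpha$ unchanged on a club. \qed

\bigskip
The necessity of all four conditions will come from the next proposition.

\begin{proposition}\label{P:key}
Suppose that $\cS$ preserves injectivity. For $\alpha<\kappa$ let $C_\alpha$ be a f.g.\ ideal and $B_\alpha$ an ideal. Assume that, whenever $\beta<\alpha$, we have $IC_\beta\subseteq B_\alpha$ for some $I\in\cS$. Then there are $I_\alpha\in\cS$ such that
\[I_\beta C_\beta\cap I_\alpha C_\alpha\subseteq B_\alpha\qquad(\beta<\alpha<\kappa).\]
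\end{proposition}
\textbf{Proof.} Let $E_\alpha$ be an injective module containing an element $z_\alpha$ with annihilator $B_\alpha$. Put $E=\prod_{\alpha<\kappa}E_\alpha$, with direct summands $E^\alpha=\prod_{\beta<\alpha}E_\beta$. We construct $x_\alpha\in z_\alpha+E^\alpha$ with $C_\beta(x_\alpha-x_\beta)\subseteq N$ for $\beta<\alpha$.

Suppose this is done below $\alpha\leq\kappa$. The maps $c\mapsto cx_\beta$ on $J_{\beta+1}$, for $\beta<\alpha$, are compatible modulo $N$. They define a map from $J_\alpha$ to the injective module $E^\alpha/(N\cap E^\alpha)$, and this map is induced by some $y_\alpha\in E^\alpha$. If $\alpha<\kappa$ we take $x_\alpha=y_\alpha+z_\alpha$, which works because $J_\alpha z_\alpha\subseteq N$.

Now choose $I_\alpha\in\cS$ with $I_\alpha C_\alpha(y_\kappa-x_\alpha)=0$. For $\beta<\alpha$ the ideal $I_\beta C_\beta\cap I_\alpha C_\alpha$ annihilates $x_\alpha-x_\beta$, hence also its component $z_\alpha$. \qed

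\begin{proposition}\label{P:A}
{\rm(M)} implies {\rm(A)}.
\end{proposition}
\textbf{Proof.} If (A) fails, there are $a\ne0$ and primes $a\in Q_n\subsetneq P_n$, with $P_n$ maximal and $Q_n\nsubseteq P_m$ for $n<m$. Let $Q$ be a cluster point of $(Q_n)$. The $P_n$ are distinct, so we may assume that none equals $Q$. An element outside $Q$ lies outside infinitely many $Q_n$. So prime avoidance allows us to choose recursively a subsequence and elements $s_n\in P_n$ lying outside $Q$ and outside all $Q_m$ of the subsequence. Let $S$ be generated by the $s_n$. Enlarge $Q_n$ to the greatest prime in $P_n$ disjoint from $S$. We still have $Q_n\nsubseteq Q_m$ for $n<m$.

By Ramsey's theorem we may assume that the $Q_n$ are strictly decreasing or pairwise incomparable. After passing to a further subsequence, there are $d_n\in Q_n$ with $d_n\notin Q_m$ for all $m>n$. This is clear in the first case. In the second, a cluster point contains at most one $Q_n$, and we choose the $d_n$ outside it.

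Put $C_0=aR$ and $C_n=a(aR+d_nR)^{-1}$ for $n\geq1$. At $Q_n$, for $n\geq1$, we have $C_m=aR\subsetneq C_n$ for all $m<n$. Choose $\sigma_n\in S$ such that each element of $S$ divides almost all $\sigma_n$. Proposition~\ref{P:key} applies with $B_n=R\cap a\sigma_nP_nR_{P_n}$. It gives $u_n\in S$ with $u_0aR\cap u_nC_n\subseteq B_n$. Now $aR\subsetneq u_nC_n$ at $Q_n$, hence at $P_n$. So $u_0\in\sigma_nP_nR_{P_n}$ for all $n\geq1$. This is impossible when $u_0$ divides $\sigma_n$. \qed

\medskip
An open set $Y\subseteq U$ is \textbf{admissible} if there is a system $\cS$ preserving injectivity such that the sets $Y\cap V(I)$, $I\in\cS$, are compact and cover $Y$. In that case $P_W\subseteq P^-$ for $P\in Y$.

\begin{lemma}\label{L:adm}
Assume {\rm(M)} and let $a\ne0$. The following open sets are admissible:
\begin{enumerate}
\item $(U\cap V(a))\setminus V(\fa)$, for any ideal $\fa$;
\item every open subset of $U$ whose points are minimal over a fixed f.g.\ ideal $\fb$;
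\item every open subset of $U\cap V(a)$, if $(1)$ or {\rm(i)} of Theorem~\ref{T:main} holds.
\end{enumerate}
\end{lemma}
\textbf{Proof.} Call the set $Y$. Under (1) of the theorem, use all f.g.\ $I$ with $V(I)\subseteq Y$. In the other cases use the multiplicative set of all $s\neq0$ with $Y\cap V(s)$ compact. We must find such an $s$ in each $P\in Y$.

For (1), take $s_0\in P$ congruent to $1$ modulo $\fa$. The ideal $Rs_0+(P\cap\fa)$ lies in none of the primes $0,H_1,\dots,H_k$ of Lemma~\ref{L:A}. By prime avoidance for cosets \cite[Theorem 124]{Kap}, some $s\in s_0+(P\cap\fa)$ lies in none of them. Then $Y\cap V(s)=V(a,s)$.

Otherwise choose a f.g.\ $I$ with $P\in V(I)\subseteq Y$. In (2), $V(I)$ is constructible and closed under generization in $V(\fb)$, hence Zariski clopen in it. So $V(I)=V(\fb+Rs)$ for some $s\neq0$. Under (i), $V(I)=V(a,s)$ for some $s\neq0$. \qed

\begin{lemma}\label{L:obs}
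Let $\Sigma$ be a stationary subset of a regular uncountable cardinal $\kappa$, and let $(C_\alpha)_{\alpha<\kappa}$ be f.g.\ ideals containing $a\neq0$. Let $Y\subseteq U$ be an open set all of whose open subsets are admissible. Suppose that $C_\alpha=aR$ at $P^-$ for all $\alpha$ and all $P\in Y$. By a \emph{bound} we mean a function $G$ assigning to each $P\in Y$ an ideal $G(P)$ of $R_P$ containing $a$.

It is impossible to choose, for every $\alpha\in\Sigma$, a sequence of disjoint nonempty compact open sets $O_{\alpha,n}\subseteq Y$ and a sequence of bounds $G_{\alpha,n}$ such that:
\begin{enumerate}
\item $C_\alpha\cap J_\alpha\nsubseteq G_{\alpha,n}(P)$ for all $P\in O_{\alpha,n}$;
\item for each $\beta<\alpha$ and almost all $n$, $C_\beta\subseteq G_{\alpha,n}(P)$ for all $P\in O_{\alpha,n}$;
\item for each compact $K\subseteq Y$, the pairs $(\alpha,n)$ with $O_{\alpha,n}\cap K\neq\emptyset$ involve finitely many $n$ for each $\alpha$, and finitely many distinct bounds altogether.
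\end{enumerate}
\end{lemma}
\textbf{Proof.} Suppose that such a choice exists, and take a system showing that $Y$ is admissible. Put
\[B_\alpha=R\cap\bigcap_n\ \bigcap_{P\in O_{\alpha,n}}G_{\alpha,n}(P)\]
for $\alpha\in\Sigma$, and $B_\alpha=R$ otherwise. The hypothesis of Proposition~\ref{P:key} follows from (2), together with $(*)$ for the finitely many exceptional $n$. We obtain ideals $I_\alpha$. For each $\alpha$ discard the finitely many $O_{\alpha,n}$ which meet $V(I_\alpha)$.

Two remaining sets with the same bound $G$ are disjoint. Indeed, if $\beta<\alpha$ and $P\in O_{\beta,m}\cap O_{\alpha,n}$, then $C_\beta\cap C_\alpha\subseteq G(P)$. As $R_P$ is a valuation ring, $G(P)$ contains $C_\beta$ or $C_\alpha$, contrary to (1).

By (3), the number of remaining sets through a point is therefore bounded on each $O_{\alpha,n}$. Choose $P_{\alpha,n}\in O_{\alpha,n}$ where it is greatest. The intersection of the sets through $P_{\alpha,n}$ meets no other set of the family. So all $P_{\alpha,n}$ lie in the open subset $Y'$ of $Y$ where the indexed family is locally finite. A compact subset of $Y'$ contains $P_{\alpha,n}$ for only finitely many pairs $(\alpha,n)$.

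Apply Proposition~\ref{P:key} again, with a system showing that $Y'$ is admissible and with $B'_\alpha=R\cap\bigcap_nG_{\alpha,n}(P_{\alpha,n})$ for $\alpha\in\Sigma$. We obtain ideals $I'_\alpha$. For $\alpha\in\Sigma$ choose $n$ with $P_{\alpha,n}\notin V(I'_\alpha)$. By (1) there is $\beta<\alpha$ with $C_\beta\cap C_\alpha\nsubseteq G_{\alpha,n}(P_{\alpha,n})$. This forces $P_{\alpha,n}\in V(I'_\beta)$. By Fodor's lemma one $\beta$ occurs for infinitely many $\alpha$. This contradicts the compactness of $Y'\cap V(I'_\beta)$. \qed

\begin{proposition}\label{P:B}
Assume {\rm(A)}. If all open subsets of $U\cap V(a)$ are admissible for every $a\neq0$, then {\rm(B)} holds.
\end{proposition}
\textbf{Proof.} Suppose not, and apply Lemma~\ref{L:refl} to the Boolean ring of clopen subsets of $\overline{\Max R}$. We get $a\neq0$, f.g.\ ideals $D_\alpha\ni a$ for $\alpha<\kappa$, and a stationary set $\Sigma$ with the following properties. Put $K_\alpha=V(D_\alpha)\cap\overline{\Max R}$ and $Z_\alpha=\bigcup_{\beta<\alpha}K_\beta$. Then $Z_\alpha$ is paracompact for $\alpha<\kappa$, and $K_\alpha\cap Z_\alpha$ is not compact for $\alpha\in\Sigma$.

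By Lemma~\ref{L:A}(1), a finite union $K$ of sets $K_\beta$ contains every maximal ideal lying above a non-maximal prime of $\bigcup V(D_\alpha)$. We may assume that $K\subseteq Z_\alpha$ for $\alpha\in\Sigma$. Put
\[Y=(\Max R\setminus K)\cap\bigcup_{\gamma<\kappa}(K_\gamma\setminus\overline{Z_\gamma}).\]
A set $V(I)\subseteq V(D_\gamma)\setminus K$ contains only maximal ideals, so $Y$ is open in $\Spec R$. The ideals $C_\alpha=aD_\alpha^{-1}$ equal $aR$ at $P^-$ for all $P\in Y$.

If $O\subseteq Z_\kappa$ is relatively open and $\gamma$ is least with $O\cap K_\gamma\neq\emptyset$, then $O$ misses $\overline{Z_\gamma}$. Hence $Y$ is dense in $Z_\kappa\setminus K$. On the other hand $Y$ misses each $\overline{Z_\alpha}\setminus Z_\alpha$, as one sees by considering $\gamma<\alpha$ and $\gamma\geq\alpha$ separately.

For $\alpha\in\Sigma$ we can thus choose nonempty compact open sets $O_{\alpha,n}\subseteq Y\cap K_\alpha$ in distinct pieces of $Z_\alpha$. They accumulate only in $\overline{Z_\alpha}\setminus Z_\alpha$. So a compact subset of $Y$ meets finitely many of them, and so does $K_\beta$ for $\beta<\alpha$. With the single bound $G(P)=aR_P$, this contradicts Lemma~\ref{L:obs}. \qed

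\begin{lemma}\label{L:omega}
Let $Y$ be admissible and paracompact. There do not exist nonzero f.g.\ ideals $C_\alpha$ and countable sets $\Pi_\alpha\subseteq Y$, for $\alpha<\omega_1$, with the following property. For every limit $\alpha$, finite $F\subseteq\alpha$ and compact $K\subseteq Y$, there is $P\in\bigcup_{\beta<\alpha}\Pi_\beta\setminus K$ such that $C_\alpha=J_{\omega_1}$ at $P^-$ and $C_\gamma\subsetneq C_\alpha$ at $P$ for all $\gamma\in F$.
\end{lemma}
\textbf{Proof.} Suppose they exist. Write each limit $\alpha$ as an increasing union of finite sets, and choose corresponding points $P_{\alpha,n}$ in distinct pieces of $Y$. Put $B_\alpha=R\cap\bigcap_nC_\alpha P_{\alpha,n}R_{P_{\alpha,n}}$, and $B_\alpha=R$ for the other $\alpha$. For $\beta<\alpha$ we have $C_\beta\subseteq C_\alpha P_{\alpha,n}$ at $P_{\alpha,n}$ for almost all $n$. By $(*)$, multiplication by a member of the system takes care of the other $n$. So Proposition~\ref{P:key} gives ideals $I_\alpha$.

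For each limit $\alpha$ choose some $P_{\alpha,n}\notin V(I_\alpha)$. By Fodor's lemma the same point $P$ is chosen for uncountably many $\alpha$. If $\beta<\alpha$ are two of them, then $C_\beta\cap C_\alpha\subseteq C_\alpha P$ at $P$, so $C_\beta\subsetneq C_\alpha$ at $P$. All these ideals agree at $P^-$. We get a strictly monotone $\omega_1$-sequence in the value group of $R_P/P^-R_P$. This is impossible, because that group embeds in $\mathbb R$. \qed

\begin{proposition}\label{P:C}
{\rm(M)} and {\rm(B)} imply {\rm(C)}.
\end{proposition}
\textbf{Proof.} Otherwise take $(Q_\delta)_{\delta<\omega_1}$ as in Lemma~\ref{L:A}(3), with union $Q$, and choose $P_\delta\in\Vm(Q_\delta)\setminus\Vm(Q_{\delta+1})$. The set $Y=(U\cap V(a))\setminus V(Q)$ is admissible and paracompact, and it contains all but finitely many $P_\delta$. Each piece misses some $V(Q_\delta)$, so it contains only countably many of them. Passing to an uncountable subsequence, we may assume that the $P_\delta$ lie in distinct pieces and that the $P_\delta^-$ lie in one chain $\Gamma_i$. Then $(P_\delta^-)$ is strictly increasing.

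Choose $c_\delta\in P_{\delta+1}^-\setminus P_\delta^-$. If $\gamma<\delta<\alpha$, then $c_\gamma\in P_\delta^-$ and $c_\alpha\notin P_\delta^-$. So $C_\delta=Rc_\delta$ and $\Pi_\delta=\{P_\delta\}$ contradict Lemma~\ref{L:omega}. \qed

\begin{proposition}\label{P:D}
{\rm(M)} and {\rm(B)} imply {\rm(D)}.
\end{proposition}
\textbf{Proof.} We already have (A) and (C). Let $X$, $A$, $J$ and $L$ be as in (D). Multiplying by $aL^{-1}$, where $0\neq a\in L$, we may assume that $a\in J$ and that $J=aR$ at $P^-$ for all $P\in X$.

\emph{Step 1: $J$ is countably generated at each $Q\in\partial X$.} Otherwise $a\in Q$, and there are f.g.\ ideals $a\in C_\alpha\subseteq J$, $\alpha<\omega_1$, which increase strictly at $Q$. The set $Y=(U\cap V(a))\setminus\{Q\}$ is admissible and paracompact. By Lemma~\ref{L:A}(2), $Q$ has a compact open neighbourhood $O_\beta\subseteq V(a)$ on which $C_\beta\subsetneq C_{\beta+1}$, and such that every point of $O_\beta\setminus Y$ is comparable with $Q$.

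Since $Q\notin Y$, the set $X\cap O_\beta$ meets infinitely many pieces of $Y$. Choose a countably infinite set $\Pi_\beta\subseteq X\cap O_\beta$ whose points lie in distinct pieces. It has an accumulation point $Q_\beta\in O_\beta\setminus Y$. The sequence $(C_\alpha)$ is non-decreasing at $Q_\beta$, because $Q_\beta$ is comparable with $Q$. So $C_\gamma\subsetneq C_\alpha$ near $Q_\beta$ whenever $\gamma\leq\beta<\alpha$. This contradicts Lemma~\ref{L:omega}.

\emph{Step 2: choice of boundary points.} Suppose that $\pd_AJA>1$. By Lemma~\ref{L:refl} there are f.g.\ ideals $a\in C_\alpha\subseteq J$, $\alpha<\kappa$, such that $(C_\alpha\cap J_\alpha)A$ is not f.g.\ for $\alpha$ in a stationary set $\Sigma$. We replace $J$ by $J_\kappa$, and we shall shrink $\Sigma$ several times. First, we may assume that each $\alpha\in\Sigma$ equals $\cM\cap\kappa$ for a model $\cM$, so that $J_\alpha=J^\cM$.

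Consider the greatest elements of the nonempty sets $\Gamma_i\cap\partial X$, and the primes $x^-\ni a$ with $x\in U\cap\partial X$. There are countably many of these, and $J$ is countably generated at each of them. So we may assume, for $\alpha\in\Sigma$, that $J_\alpha=J$ on $\partial X\setminus U$ and at $x^-$ for all $x\in U\cap\partial X$.

Let $\alpha\in\Sigma$. If $C_\alpha\cap J_\alpha$ were f.g.\ near each point of the compact set $\partial X$, it would equal a single f.g.\ subideal on $\partial X$, and its extension to $A$ would be f.g. So it is not f.g.\ near some $x_\alpha\in\partial X$. Then $J_\alpha\subsetneq C_\alpha$ at $x_\alpha$, whence $x_\alpha\in U\cap V(a)$. By Lemma~\ref{L:B}(3), $J_\alpha$ is not principal at $x_\alpha$. By \eqref{nonprinc}, $J$ is principal at $x_\alpha^-$.

Hence there are finite sums $L_0\subseteq L_1$ of ideals $C_\beta$, $\beta<\alpha$, with $L_0=J$ at $x_\alpha^-$ and $L_0\neq L_1$ at $x_\alpha$. By Fodor's lemma we may assume that they do not depend on $\alpha$. Put $\fb=L_0L_1^{-1}$ and $X'=X\cap V(\fb)$. Then $a\in\fb$ and $x_\alpha\in\partial X'$. The points of $X'$ are minimal over $\fb$, so all open subsets of $X'$ are admissible.

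\emph{Step 3.} We claim that, after shrinking $\Sigma$, there are an open set $Y\subseteq X'$, a function $k:Y\to\{1,2,\dots\}$ which is locally constant, and for each $\alpha\in\Sigma$ a sequence of disjoint nonempty compact open sets $O'_{\alpha,n}\subseteq Y$ converging to $x_\alpha$, on which $k$ takes constant values $k_{\alpha,n}\to\infty$.

The claim is clear if the sets given by Lemma~\ref{L:B}(2) can be chosen disjoint for all pairs $(\alpha,n)$. Partition $X'$ into pieces $X_\lambda$. Let $\Omega$ be the open set of points of $U\cap V(a)$ having a neighbourhood which meets fewer than $\kappa$ of the $X_\lambda$, and partition $\Omega$ into pieces too. By Fodor's lemma we may assume that one of the following three cases occurs.

In the first case no $x_\alpha$ lies in $\Omega$. By recursion on $\alpha$ we choose each $O'_{\alpha,n}$ inside some $X_\lambda$ not used for an earlier $\alpha$. In the second case the $x_\alpha$ lie in distinct pieces of $\Omega$, and we choose the $O'_{\alpha,n}$ inside these pieces. In both cases all the sets are disjoint.

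In the third case all $x_\alpha$ lie in one piece of $\Omega$. Index the $X_\lambda$ which meet this piece by the ordinals below some $\mu<\kappa$. We may choose $O'_{\alpha,n}\subseteq X_{\lambda(\alpha,n)}$ with $\lambda(\alpha,n)$ strictly increasing in $n$. On a stationary set, $\sup_n\lambda(\alpha,n)$ has a constant value $\delta\leq\mu$. Fix a sequence $(\delta_m)_{m\geq1}$ strictly increasing to $\delta$. Put $Y=\bigcup_{\lambda<\delta}X_\lambda$, and $k=\min\{m\mid\lambda<\delta_m\}$ on $X_\lambda$. The claim is proved.

\emph{Step 4.} Let $v_P$ be the valuation of $R_P$. For rational $r\geq0$ define a bound by
\[G_r(P)=\{y\in R_P\mid v_P(y)\geq v_P(L_0)-rv_P(\fb)\},\]
computing in the divisible hull of the value group. For $C$ f.g.\ and $r=p/q$, the relation $C\subseteq G_r(P)$ means that $\fb^pC^q\subseteq L_0^q$ at $P$. So it is a clopen condition, and it makes sense at every prime.

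Fix $\alpha\in\Sigma$ and put $x=x_\alpha$. Since $L_0=J$ at $x^-$, each $y\in J$ with $v_x(y)\leq v_x(L_0)$ has a real height $(v_x(L_0)-v_x(y))/v_x(\fb)$. Let $t_\alpha$ be the supremum of these heights for $y\in J_\alpha$. It is finite because $J_\alpha\subseteq C_\alpha$ at $x$. It is not attained because $J_\alpha$ is not principal at $x$. Thus:
\begin{itemize}
\item for each $r<t_\alpha$, $C_\alpha\cap J_\alpha\nsubseteq G_r(P)$ for all $P$ near $x$;
\item for each $\beta<\alpha$ there is $r<t_\alpha$ with $C_\beta\subseteq G_r(P)$ for all $P$ near $x$.
\end{itemize}
We may assume that the $t_\alpha$ have a common upper bound.

Omitting finitely many $n$, let $r_{\alpha,n}$ be the greatest multiple $r<t_\alpha$ of $1/k_{\alpha,n}$ such that $C_\alpha\cap J_\alpha\nsubseteq G_r(P)$ for some $P\in O'_{\alpha,n}$. This non-inclusion holds on a nonempty compact open set $O_{\alpha,n}\subseteq O'_{\alpha,n}$. By the first property above, $r_{\alpha,n}\to t_\alpha$. So the bounds $G_{r_{\alpha,n}}$ satisfy (1) and (2) of Lemma~\ref{L:obs}. They satisfy (3) because $k$ is bounded on each compact subset of $Y$. This contradiction proves (D). \qed

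\bigskip
Three more results prepare the converse. In them $E$ is injective, and $W$ and $N$ are attached to an arbitrary system $\cS$.

\begin{proposition}\label{P:count}
If {\rm(A)} holds, then $\Ext^1_R(J,N)=0$ for each countably generated ideal $J$.
\end{proposition}
\textbf{Proof.} Write $J\neq0$ as an increasing union of f.g.\ ideals $C_n$ containing some $a\neq0$. They are projective, so $\Ext^1_R(J,N)=\varprojlim^1\Hom_R(C_n,N)$. Fix $n$. For $m\geq n$ the image of $\Hom_R(C_m,N)$ in $\Hom_R(C_n,N)$ is $C_n^{-1}\otimes_RD_mN$, where $D_m=C_nC_m^{-1}\ni a$. By the Mittag-Leffler criterion it suffices to show that $D_mN$ is eventually constant.

Put $Z(D)=\{P\in W\cap\Max R\mid D\subseteq P_W\}$. The sets $Z(D_m)$ increase. Suppose that there is $P_m\in Z(D_{m+1})\setminus Z(D_m)$ for infinitely many $m$, and put $Q_m=(P_m)_W$. For $m<l$ we have $Q_m\nsubseteq Q_l$, hence $Q_m\nsubseteq P_l$ and $\Vm(Q_l)\nsubseteq\Vm(Q_m)$. By Ramsey's theorem this contradicts (A).

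It remains to show that $DN\subseteq D'N$ if $D,D'$ are nonzero f.g.\ ideals with $Z(D)=Z(D')$. The injectivity of $E$ gives $DE[I]=E[(I:D)]$. So for $I\in\cS$ we need $I'\in\cS$ with $(I':D')\subseteq(I:D)$. By Zariski quasi-compactness it is enough to achieve this at one maximal ideal $P$ at a time. It is trivial if $D\subseteq I$ at $P$. Otherwise $P\in W$ and $D\nsubseteq P_W$, so $D'\nsubseteq P_W$. By $(*)$ some $I'\in\cS$ satisfies $I'\subseteq ID'$ at $P$, and this suffices. \qed

\begin{lemma}\label{L:isol}
Assume {\rm(A)}, {\rm(C)} and {\rm(D)}. Let $J$ be an ideal which is not countably generated at a prime $Q$. Suppose that $\Vm(Q')=\Vm(Q)$ for every prime $Q'\subseteq Q$ at which $J$ is not principal. Then $\Vm(I)=\Vm(Q)$ for some f.g.\ $I\subseteq Q$.
\end{lemma}
\textbf{Proof.} Take $0\neq a\in J$; then $a\in Q$. By Lemma~\ref{L:A}(1) and (2) there is a f.g.\ ideal $I_0$, with $a\in I_0\subseteq Q$, which is comaximal with every prime of $V(a)\setminus U$ incomparable with $Q$. Then $X=\Vm(I_0)\setminus V(Q)$ is an open subset of $U$.

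If $P\in X$ and $a\in P^-$, then $P^-\subsetneq Q$ and $\Vm(P^-)\neq\Vm(Q)$. So $J$ is principal at $P^-$. There are only countably many such primes $P^-$, and $J$ is not countably generated at $Q$. Hence a single $c\in J$ generates $J$ at all of them. So (D) applies with $L=Ra+Rc$. By Lemma~\ref{L:pd}, $J$ is countably generated at each point of $\partial X$. Therefore $\overline X\cap V(Q)=\emptyset$. By compactness $\overline X\cap V(I)=\emptyset$ for some f.g.\ $I$ with $I_0\subseteq I\subseteq Q$. \qed

\begin{lemma}\label{L:cyc}
Let $B$ be an ideal which is f.g.\ near each point of $\partial W$, and suppose that $B\nsubseteq P_W$ for all $P\in W$. Then $\Ext^1_R(R/B,N)=0$.
\end{lemma}
\textbf{Proof.} We must show that each $x\in E$ with $Bx\subseteq N$ belongs to $E[B]+N$. Let $\fa=(0:x)$. Then $B\subseteq\fa$ at every prime outside $W$. In particular $\fa=R$ at $P_W$ for all $P\in W$.

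Choose a f.g.\ $B_0\subseteq B$ which equals $B$ on an open set $O\supseteq\partial W$, and $I_0\in\cS$ with $I_0B_0\subseteq\fa$. The set $K=V(I_0)\cup(W\setminus O)$ is a compact subset of $W$, and $B\subseteq\fa$ outside $K$. By $(*)$ some $I\in\cS$ satisfies $I\subseteq\fa$ on $K$. Hence $B\cap I\subseteq\fa$, and $x\in E[B\cap I]=E[B]+E[I]$. \qed

\bigskip
\textbf{Proof of Theorem~\ref{T:main}}

By Proposition~\ref{P:A}, Lemma~\ref{L:adm} and Proposition~\ref{P:B}, (1) implies (2), and (M) implies (B) in case (i). Propositions~\ref{P:A}, \ref{P:C} and \ref{P:D} show that (2) implies (3).

Assume (3). Fix $W$, an injective module $E$, an ideal $J$ and $0\ne a\in J$. We prove that $\Ext^1_R(J,N)=0$. Put
\[\Delta=\{Q\notin W\mid V(I)\cap W\neq\emptyset\text{ for every f.g.\ }I\subseteq Q\}.\]
This set is closed and stable under generization. It contains $\partial W$, and it contains $P_W$ for each $P\in W$.

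\emph{Step 1: we may assume that $J$ is countably generated at the greatest element of each nonempty $\Delta\cap\Gamma_i$.} Suppose that this fails for some $i$. Among the primes of $\Delta\cap\Gamma_i$ at which $J$ is not principal, choose $Q$ with $\Vm(Q)$ maximal; this is possible by (A). By \eqref{nonprinc} and Lemma~\ref{L:isol}, $\Vm(I)=\Vm(Q)$ for some f.g.\ $I\subseteq Q$.

A prime of $W$ contained in a member of $\Vm(Q)$ is comparable with $Q$. It strictly contains $Q$, because $Q\notin W$. Hence $W'=W\setminus V(I)$ and $W''=W\cap V(I)=W\cap V(Q)$ are both open and upward closed. Accordingly $N=N'\oplus N''$. Each f.g.\ ideal $I''$ with $V(I'')\subseteq W''$ contains $Q$, as one checks locally, so $QN''=0$. By \eqref{nonprinc}, $QJ=J$. Since $J$ is flat,
\[\Ext^1_R(J,N'')\cong\Ext^1_{R/Q}(J/QJ,N'')=0.\]
So we may replace $W$ by $W'$, and $\Delta$ by the corresponding set $\Delta'\subseteq\Delta\setminus V(I)$.

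Now $J$ is principal at every $Q'\in\Delta'\cap\Gamma_i$. Otherwise $Q'\subsetneq Q$ and $\Vm(Q')=\Vm(Q)$, and Lemma~\ref{L:isol} gives a f.g.\ $I'\subseteq Q'$ with $\Vm(I')=\Vm(Q)$. Then $V(I')\cap W'=\emptyset$, contrary to $Q'\in\Delta'$. We treat the finitely many chains in turn.

It follows that $J^\cM=J$ on $\Delta\setminus U$ for every model $\cM$. Call an ideal $L\subseteq J$ \textbf{tight} if, for every f.g.\ $C\subseteq J$, the ideal $C\cap L$ is f.g.\ near each point of $\partial W$. All f.g.\ subideals are tight. By distributivity, so are finite sums of tight ideals.

\emph{Step 2: each $J^\cM$ is tight.} Let $x\in\partial W$. If $J^\cM=J$ at $x$, then $C\cap J^\cM=C$ near $x$. Otherwise $x\in U$, and $J^\cM=J$ at $x^-$. By \eqref{nonprinc}, $J$ is principal at $x^-$, generated by some $c\in J\cap\cM$.

By Lemma~\ref{L:A}(1) applied to $\cF_c$, the set of $P\in U$ with $J=Rc$ at $P^-$ is open. Let $X$ be its intersection with $W$. Then $X\in\cM$ and $x\in\partial X$. By (D) and Lemma~\ref{L:pd}, $J^\cM$ is principal at $x$. By Lemma~\ref{L:B}(3) it is f.g.\ near $x$, and hence so is $C\cap J^\cM$.

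\emph{Step 3.} Fix a countable model $\cM_0$. We claim that
\[\Ext^1_R((L+J^\cM)/L,N)=0\]
for every tight $L\supseteq J^{\cM_0}$ and every model $\cM$. We use induction on $|\cM|$ and Eklof's lemma \cite[Chapter XII]{EM}: $\Ext^1_R(-,N)$ vanishes on the union of a continuous chain starting at $0$ if it vanishes on all successive factors.

If $\cM$ is countable, adjoin the generators of $J^\cM$ to $L$ one at a time. Each factor has the form $R/(L':c)$, with $L'\supseteq J^{\cM_0}$ tight and $c\in J$, so Lemma~\ref{L:cyc} applies. If $\cM$ is uncountable, it is the union of a continuous chain of smaller models $\cM_\xi$. The ideals $L+J^{\cM_\xi}$ are tight, so the induction hypothesis applies to each factor. The claim follows.

Taking $\cM\supseteq J$ gives $\Ext^1_R(J/J^{\cM_0},N)=0$. With Proposition~\ref{P:count} we get $\Ext^1_R(J,N)=0$. So (3) implies (1).

Finally assume (ii). Then (D) holds because overrings are flat. By Lemma~\ref{L:pd} there is no strictly increasing $\omega_1$-sequence of primes, so (A) implies (C). To prove (B), let $I_j\ni a\neq0$ be f.g.\ ideals. The ideal $J=\sum_jaI_j^{-1}$ is filtered by some family $(c_i)$. Put $C_i=Ra+Rc_i$ and $L_i=Ra+\sum_{k<i}Rc_k$. Then $C_i\cap L_i$ is f.g., so the set where $aR=C_i\cap L_i\neq C_i$ is compact and open. These sets partition the set where $J\neq aR$, which is $\bigcup_jV(I_j)$. Hence (B) holds, and (3) reduces to (A). \qed

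\bigskip
We turn to some applications. If $R$ has finite character, each $\Vm(a)$ is finite. Then (A), (B) and (C) are obvious, and $JA=A$ in (D). So we recover \cite[Theorem 10]{C2}, and with it the case of domains in \cite[Theorem 3]{C1}. The next ring is two-dimensional and not of finite character.

\begin{corollary}
Over the ring $\mathrm{Int}(\mathbb Z)$ of integer-valued polynomials, injective modules remain injective after extension to any overring.
\end{corollary}
\textbf{Proof.} This is a countable Pr\"ufer domain whose nonzero non-maximal primes are contracted from $\mathbb Q[x]$ \cite[Chapters V and VI]{CC}. So each $\cF_a$ is finite. \qed

\begin{corollary}\label{C:ad}
For an almost Dedekind domain $R$ the following are equivalent:
\begin{enumerate}
\item all localizations of injective modules are injective;
\item for each $a\neq0$, every open subset of $\Spec(R/aR)$ is paracompact;
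\item $R$ has global dimension at most $2$.
\end{enumerate}
\end{corollary}
\textbf{Proof.} Here each $\cF_a$ is empty, $U=\Max R$, and (2) is (B). So the theorem gives $(3)\Rightarrow(1)\Rightarrow(2)$. If (2) holds and (3) fails, Lemma~\ref{L:refl} gives an ideal $J$, a model $\cM$ and a f.g.\ $C\subseteq J$ such that $C\cap J^\cM$ is not f.g. But $J^\cM$ is principal at every prime. By Lemma~\ref{L:B}(3), $C\cap J^\cM$ is f.g.\ near each prime at which $J^\cM\neq J$, and it equals $C$ near the others. By compactness it is f.g., a contradiction. \qed

\medskip
No condition on the spectrum alone can replace (D).

\begin{example}
Let $Y$ be the one-point compactification, by a point $\infty$, of a disjoint sum of $\aleph_1$ convergent sequences with limits $x_\alpha$. All its open subsets are paracompact. For $G=\mathbb Z$ or $\mathbb Q$, the Kaplansky--Jaffard--Ohm theorem \cite[Section III.5]{FS} gives a B\'ezout domain $R_G$ whose group of divisibility consists of the locally constant functions $Y\to G$. Both domains are one-dimensional with maximal spectrum $Y$, so their spectra are homeomorphic. By Corollary~\ref{C:ad}, $R_{\mathbb Z}$ satisfies (M).

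In $R_{\mathbb Q}$ let $J$ be the maximal ideal at $\infty$, and let $X$ be the set of isolated points of $Y$. Take a countable model $\cM$ and $\alpha\notin\cM$. The function attached to any nonzero element of $J\cap\cM$ has the same value at $x_\alpha$ as at $\infty$. So at $x_\alpha\in\partial X$ the ideal $J^\cM$ is the maximal ideal, which is not principal, while $J$ is the unit ideal. By Lemma~\ref{L:pd}, (D) fails. Hence $R_{\mathbb Q}$ does not satisfy (M).
\end{example}

We end with the criterion for a single multiplicative subset.

\begin{proposition}\label{P:single}
Let $S$ be a multiplicative subset of a Pr\"ufer domain $R$, with $0\notin S$. Then $S$ preserves injectivity if and only if the following holds. For every family $(c_i)$ in $R$ and every symmetric family $(s_{ij})$ in $S$, there are $s_i\in S$ such that, for $i\neq j$,
\[Rs_ic_i\cap Rs_jc_j\ \subseteq\sum_{i=i_0,i_1,\dots,i_n=j}\ \bigcap_{k<n}D_{i_ki_{k+1}},\qquad\text{where }D_{kl}=s_{kl}(Rc_k\cap Rc_l).\]
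The sum runs over all finite sequences of indices from $i$ to $j$.
\end{proposition}
\textbf{Proof.} Denote the right-hand side by $\fa_{ij}$. By distributivity, maps defined on a family of ideals extend to their sum as soon as they agree on pairwise intersections. Hence, for $E$ injective, the maps $\sum Rc_i\to E/N$ are given by $c_i\mapsto c_ix_i+N$, where $x_i\in E$ and $D_{ij}(x_i-x_j)=0$ for suitable $s_{ij}$. Such a map extends to $R$ exactly when the equations $s_ic_i(x-x_i)=0$ have a solution $x\in E$ for some $s_i\in S$. For given $s_i$ they have one exactly when each $Rs_ic_i\cap Rs_jc_j$ annihilates $x_i-x_j$. As $\fa_{ij}(x_i-x_j)=0$, the condition is sufficient.

Conversely, let $E$ be the injective hull of the module $F$ with generators $x_i$ and relations $D_{ij}(x_i-x_j)=0$. It suffices to show that $r(x_i-x_j)\neq0$ if $r\notin\fa_{ij}$. Choose a prime $P$ with $r\notin\fa_{ij}R_P$, and join $k$ to $l$ when $r\in D_{kl}R_P$. Then $i$ and $j$ lie in different components of this graph. Send $x_k$ to $1$ if $k$ is in the component of $i$, and to $0$ otherwise. This defines a map $F\to R_P/rPR_P$ which does not vanish on $r(x_i-x_j)$. \qed

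\end{document}
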